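# The codes of a small cover, by one chain of inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lü and Yu determined which small covers give self-dual binary codes in the sense of Puppe and Kreck, and proved that these codes are spanned by faces of the orbit polytope. We give a short proof of their theorem in full. Explicit line bundles put the faces into the code, a Morse function bounds the dimension of the code from above, and the two bounds meet. The proof assumes no computation of the ordinary or equivariant cohomology of small covers, and uses neither the localization theorem nor Poincaré duality.

## 1. Introduction

### Definitions

Let $P\subset\mathbb R^n$, $n\ge1$, be a simple convex $n$-polytope with vertex set $V$. Faces are nonempty, and $P$ counts as a face. The $h$-vector is defined by
$$\sum_j h_jz^{n-j}=\sum_{\text{faces }f}(z-1)^{\dim f}.$$
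Give $\mathbb F_2^V$ the coordinatewise product and the form $\langle u,u'\rangle=\sum_v u_vu'_v$. A subspace is a *self-dual code* if it equals its orthogonal complement. Let $\xi_f\in\mathbb F_2^V$ be the indicator vector of the vertices of a face $f$. The *face codes* of $P$ are
$$B_k=\operatorname{span}\{\xi_f:\operatorname{codim}f=k\},\qquad 0\le k\le n.$$

A *characteristic function* $\lambda$ labels the facets of $P$ by elements of $\mathbb Z_2^n$ so that the labels at each vertex form a basis. For $p\in P$, let $G_p$ be the span of the labels of the facets containing $p$. The associated *small cover* is the closed manifold
$$M=(P\times\mathbb Z_2^n)/\!\sim,\qquad (p,g)\sim(p,g')\iff g-g'\in G_p,$$
with $\mathbb Z_2^n$ acting by translation. Every small cover has this form up to equivariant homeomorphism [5, Proposition 1.8]. Let $\pi:M\to P$ be the projection. We identify each vertex with its unique preimage.

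Cohomology has coefficients in $\mathbb F_2$, and $b_j=\dim H^j(M)$. A *regular involution* is the translation $\tau_g$ by some $g\ne0$. An *m-involution* is an involution with exactly $b_0+\dots+b_n$ fixed points.

For a space $X$ with an involution $\tau$, put $X_\tau=(X\times S^\infty)/(\tau,-1)$ and $H^*_\tau(X)=H^*(X_\tau)$. Suppose $\tau$ acts on $M$ with finite fixed set $S$. Then $S_\tau=S\times\mathbb{RP}^\infty$, so restriction to $S$ is a ring homomorphism
$$\rho:H^*_\tau(M)\longrightarrow\mathbb F_2^S[t],\qquad\deg t=1.$$
The *codes of $\tau$*, written $V_k^M$ in [3], are the subspaces $C_k\subseteq\mathbb F_2^S$ defined by
$$\rho\big(H^k_\tau(M)\big)=C_k\,t^k .$$

### The theorem

**Theorem** (Chen–Lü–Yu [3, Theorems 3.2 and 4.3, Proposition 4.1, Corollaries 4.4 and 4.5]).

**(A)** *The following are equivalent:*

- *(a) $M$ has a regular m-involution;*
- *(b) $M$ has a regular involution with only isolated fixed points;*
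- *(c) $\lambda$ takes exactly $n$ values $e_1,\dots,e_n$.*

*In this case the involution in (a) or (b) is $\tau=\tau_{e_1+\dots+e_n}$, its fixed set is $V$, and its codes satisfy (B) and (C) for all $0\le k\le n$.*

**(B)** *$C_k=B_k$, and this code has dimension $h_0+\dots+h_k$.*

**(C)** *$C_k^\perp=C_{n-1-k}$ if $k<n$. The code $C_k$ is self-dual if and only if $n=2k+1$.*

A function as in (c) exists exactly when $P$ is *$n$-colourable*, that is, when its facets can be coloured with $n$ colours so that distinct intersecting facets get different colours. Thus some small cover over $P$ produces a self-dual code in this way if and only if $P$ is $n$-colourable and $n$ is odd. That code is spanned by the faces of dimension $(n+1)/2$.

### Previous work

Puppe [11] showed that m-involutions on odd-dimensional closed manifolds give self-dual codes. Kreck and Puppe [8] showed that every binary self-dual code arises in this way.

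The only earlier proof of the whole theorem that I know is the one in [3]. It uses:

- the structure theorem for m-involutions of Puppe [11] and Chen–Lü [2], together with localization and Poincaré duality;
- the Davis–Januszkiewicz computations [5] of the Betti numbers, the cohomology ring and the $\mathbb Z_2^n$-equivariant cohomology ring of $M$, including the collapse of the Serre spectral sequence;
- a comparison of the Borel constructions of $\mathbb Z_2^n$ and of $\tau$, and a computation of the restrictions of the Stanley–Reisner generators to the fixed points;
- Joswig's theorem on colourable polytopes [6].

Yu [12] extended the criterion (a)⇔(c) to locally standard 2-torus manifolds with mod 2 face-acyclic orbit space, using GKM theory and face rings. Coble and Barg [4] proved the dimension formula and the duality combinatorially for Coxeter codes, which are the face codes of Coxeter permutohedra. Their argument does not concern the topologically defined codes $C_k$.

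### What is new

The theorem is not new; the proof is. We replace all the inputs listed above by the chain
$$\boxed{\ \sum_{j\le k}h_j\ \le\ \dim B_k\ \le\ \dim C_k\ \le\ \dim H^k_\tau(M)\ \le\ \sum_{j\le k}b_j\ \le\ \sum_{j\le k}h_j\ }\tag{$*$}$$
in which every inequality has a short direct proof. The difficult point of the theorem is that the faces span *all* of $C_k$. In [3] this comes from knowing generators of the cohomology rings. Here it is forced because the two ends of $(*)$ agree. The same chain shows that $\tau$ is an m-involution.

The individual devices are familiar. Counting with a height function is classical [1], as is its topological use for toric varieties [7] and small covers [5]. The line bundles in Step 2 are explicit versions of those in [5, §6.1]. Section 2 follows the elementary part of [3, Theorem 3.2]. Step 1 is the argument of [3, Proposition 5.3], which is not used there to prove the theorem. All of these are proved below.

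Besides elementary properties of simple polytopes and of cohomology, we use three textbook facts.

- **The class $w_1$** of a real line bundle is natural. It is $0$ for a trivial bundle and $t$ for the tautological bundle over $\mathbb{RP}^\infty$ [10, §4].
- **The Gysin sequence.** For a double cover $\widetilde Y\to Y$ there is an exact sequence $H^{k-1}(Y)\to H^k(Y)\to H^k(\widetilde Y)$ [10, §12].
- **The weak Morse inequalities.** A Morse function on a closed smooth manifold has at least $b_j$ critical points of index $j$ [9, §5].

## 2. Fixed points

The translation $\tau_g$ fixes a point over $p$ if and only if $g\in G_p$.

Clearly (a) implies (b). Suppose $\tau_g$ has only isolated fixed points, and expand $g$ in the basis of labels at a vertex $v$. If one coefficient were zero, $\tau_g$ would fix every point over the edge cut out by the other $n-1$ facets. Hence
$$g=\sum_{F\ni v}\lambda(F)\qquad\text{for every vertex }v.$$
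The two ends of an edge share $n-1$ facets, so their remaining facets have the same label. The graph of $P$ is connected, so the same $n$ labels occur at every vertex. This gives (c), and $g=e_1+\dots+e_n$.

**From now on assume (c)**, and let $\tau=\tau_{e_1+\dots+e_n}$. Say that $F$ has *colour* $i$ if $\lambda(F)=e_i$. Each vertex lies on exactly one facet of each colour, so distinct facets of the same colour are disjoint.

Using the basis $e_1,\dots,e_n$, write the points of $M$ as $[p,s]$ with $s\in\{\pm1\}^n$. Changing the sign $s_i$ leaves the point unchanged exactly when $p$ lies on a facet of colour $i$. We have $\tau[p,s]=[p,-s]$, so the fixed set of $\tau$ is $V$.

It remains to prove that $\tau$ is an m-involution and that (B) and (C) hold.

## 3. The chain

For each facet $F$, choose an affine function $\ell_F$ that is zero on $F$ and positive on $P\setminus F$. Choose a linear height function $\phi$ with distinct values at the vertices.

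At a vertex $v$, let $F_i$ be the facet of colour $i$ through $v$, and put $x_i=\ell_{F_i}$. These are affine coordinates with origin $v$, and the edges at $v$ run along the positive axes. Therefore
$$\phi=\phi(v)+c_1x_1+\dots+c_nx_n,\qquad\text{with all }c_i\ne0.\tag{1}$$
Let $\operatorname{ind}v$ be the number of negative $c_i$.

The faces through $v$ are $f_I=P\cap\{x_i=0\text{ for all }i\in I\}$ for $I\subseteq\{1,\dots,n\}$, and $f_I$ has codimension $|I|$. By (1),
$$v\text{ is the lowest vertex of }f_I\iff I\supseteq\{i:c_i<0\}.\tag{2}$$
Grouping faces by their lowest vertex gives $\sum_f(z-1)^{\dim f}=\sum_vz^{\,n-\operatorname{ind}v}$. So **$h_j$ is the number of vertices of index $j$.**

### Step 1: $h_0+\dots+h_k\le\dim B_k$

By (2), each vertex of index at most $k$ is the lowest vertex of some face of codimension $k$. Choose one such face for each of these vertices. Their indicator vectors have their lowest nonzero entries in distinct positions, so they are linearly independent.

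### Step 2: $B_k\subseteq C_k$

Let $F$ be a facet of colour $i$, and let $q_F$ be the product of the functions $\ell_{F'}$ over the other facets $F'$ of colour $i$. Attach to the point $[p,s]$ the line
$$\mathbb R\cdot\big(\ell_F(p),\ s_i\,q_F(p)\big)\subset\mathbb R^2 .$$
The two entries never vanish together, because facets of the same colour are disjoint. When $s_i$ is ambiguous, one entry vanishes, so the line does not depend on $s_i$. We thus have a continuous map $M\to\mathbb{RP}^1$, that is, a line bundle $L\subset M\times\mathbb R^2$.

The reflection $(a,b)\mapsto(a,-b)$ carries the line at $[p,s]$ to the line at $[p,-s]$. It therefore lifts $\tau$ to a fibrewise linear involution of $L$, and $L_\tau\to M_\tau$ is a line bundle. Put $\alpha_F=w_1(L_\tau)\in H^1_\tau(M)$.

At a vertex $v\in F$ we have $\ell_F(v)=0$, so the involution acts on the fibre by $-1$. At a vertex $v\notin F$ we have $q_F(v)=0$, so it acts by $+1$. Over $\{v\}\times\mathbb{RP}^\infty$, the bundle $L_\tau$ is tautological in the first case and trivial in the second. Hence $\rho(\alpha_F)=\xi_F\,t$.

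A face $f$ of codimension $k$ is the intersection of the $k$ facets containing it. So
$$\rho\Big(\prod_{F\supseteq f}\alpha_F\Big)=\xi_f\,t^k,$$
and $\xi_f\in C_k$.

### Step 3: $\dim C_k\le\dim H^k_\tau(M)\le b_0+\dots+b_k$

The first inequality holds by the definition of $C_k$. Since $S^\infty$ is contractible, the Gysin sequence of $M\times S^\infty\to M_\tau$ gives
$$\dim H^k_\tau(M)\le\dim H^{k-1}_\tau(M)+b_k .$$
The second inequality follows by induction, starting from $H_\tau^{-1}(M)=0$.

### Step 4: $b_j\le h_j$

We show that $\phi\circ\pi$ is a Morse function. For a vertex $v$, put
$$O_v=\{p\in\mathbb R^n:\ell_F(p)>0\text{ for all facets }F\not\ni v\},\qquad U_v=\pi^{-1}(P\cap O_v).$$
The open sets $U_v$ cover $M$: a point $p\in P$ lies in $O_v$ whenever $v$ is a vertex of the smallest face containing $p$.

On $U_v$, the sign $s_i$ is ambiguous exactly where $x_i=0$. So the continuous functions
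$$y_i=s_i\sqrt{x_i},\qquad i=1,\dots,n,$$
map $U_v$ bijectively onto the open set $\{y\in\mathbb R^n:(y_1^2,\dots,y_n^2)\in x(O_v)\}$. The inverse is continuous on each closed orthant, so this map is a chart.

These charts are smoothly compatible. Let primes refer to a second vertex $v'$. If $F_i=F_i'$, then $y_i'=y_i$. Otherwise $x_i$ and $x_i'$ are both positive on $U_v\cap U_{v'}$, and both are polynomials in $y$, so $y_i'=y_i\sqrt{x_i'/x_i}$ is smooth.

In the chart at $v$, equation (1) reads
$$\phi\circ\pi=\phi(v)+c_1y_1^2+\dots+c_ny_n^2 .$$
So $v$ is the only critical point in $U_v$, and it is nondegenerate of Morse index $\operatorname{ind}v$. The weak Morse inequalities give $b_j\le h_j$.

### Conclusion of (A) and (B)

Steps 1–4 prove $(*)$, so all its terms are equal. Since $B_k\subseteq C_k$, this proves (B). For $k=n$ it gives $\sum_jb_j=\sum_jh_j=|V|$. Hence $\tau$ is an m-involution, which completes (A). ∎

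## 4. Proof of (C)

Let $k<n$, $u\in C_k$ and $u'\in C_{n-1-k}$. Since $\rho$ is multiplicative, $uu'\in C_{n-1}=B_{n-1}$. This code is spanned by edges, so all its words have even weight. Hence $\langle u,u'\rangle=0$.

Replacing $\phi$ by $-\phi$ shows that $h_j=h_{n-j}$. So (B) gives $\dim C_k+\dim C_{n-1-k}=|V|$, and therefore $C_k^\perp=C_{n-1-k}$. In particular, $C_k$ is self-dual if $n=2k+1$.

Conversely, suppose $C_k$ is self-dual, where $0\le k\le n$. If $2k\ge n$, choose $k$-element sets $I,I'$ with union $\{1,\dots,n\}$. The faces $f_I$ and $f_{I'}$ at a vertex $v$ meet only in $v$, so their indicators are not orthogonal, a contradiction. Thus $2k\le n-1$. The code $C_{n-1-k}=C_k^\perp=C_k$ is also self-dual, so likewise $2(n-1-k)\le n-1$. Together these give $n=2k+1$. ∎

## 5. Two by-products

The proof of the theorem is complete. We record two consequences.

**The cohomology.** Equality in $(*)$ shows that the vectors of Step 1 form a basis of $B_k$, that $b_j=h_j$, and that $\rho$ is injective in degrees at most $n$. Multiplication by $t$ gives $C_k\subseteq C_{k+1}$. So for $k>n$ we have $C_k=\mathbb F_2^V$, and Step 3 shows that $\rho$ is injective in these degrees too. Hence, as graded rings,
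$$H^*_\tau(M)\cong B_0\oplus B_1t\oplus\dots\oplus B_{n-1}t^{n-1}\oplus t^n\,\mathbb F_2^V[t].$$
The Betti numbers of $M$, the injectivity of $\rho$ and the inclusions $B_k\subseteq B_{k+1}$ are inputs to the proof in [3]. Here they are consequences.

**Minimum distance.** The classical induction for Reed–Muller codes now gives a bound that is proved for Coxeter codes in [4]. It recovers [3, Proposition 7.1] without Balinski's theorem.

**Corollary.** *If $P$ is $n$-colourable, every nonzero word of $B_k$ has weight at least $2^{n-k}$. For $n=3$, the self-dual code $B_1$ has minimum distance exactly $4$.*

*Proof.* Use downward induction on $k$, the case $k=n$ being trivial. Let $k<n$ and $0\ne u\in B_k$. Since $u\in B_{n-1}$, it has even weight, so its support contains two distinct vertices. Choose a facet $F$ containing exactly one of these two. Then $u\xi_F$ and $u+u\xi_F$ are nonzero words of $C_{k+1}=B_{k+1}$ whose supports partition that of $u$. This proves the bound.

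For $n=3$, Euler's formula gives a facet with at most five vertices. Its indicator has even weight at least four, hence weight exactly four. ∎
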